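\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}
\def\ZM{\mathbb{Z}} \def\NM{\mathbb{N}} \def\FM{\mathbb{F}} \def\CM{\mathbb{C}}
\def\AC{\mathcal{A}} \def\EC{\mathcal{E}} \def\FC{\mathcal{F}} \def\GC{\mathcal{G}}
\def\HC{\mathcal{H}} \def\IC{\mathcal{I}} \def\JC{\mathcal{J}} \def\OC{\mathcal{O}}
\def\PC{\mathcal{P}} \def\TC{\mathcal{T}}
\def\uk{\underline{k}} \def\pt{\mathrm{pt}}
\def\ab{\mathbf{a}} \def\fb{\mathbf{f}} \def\ib{\mathbf{i}}
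\def\zg{\mathfrak{z}} \def\pG{{}^p G}

\begin{document}

\title{Parity sheaves and the Frobenius morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Overview}

The parity sheaves of Juteau, Mautner and Williamson \cite{JMW} give rise to $p$-canonical bases of Hecke algebras and quantum groups. We prove that they obey a divisibility law which fails for intersection cohomology complexes and canonical bases. Whenever a central torus acts trivially on a variety with finitely many orbits and even resolutions, the stalk polynomials of parity sheaves and their multiplicities in direct images have explicit factors. These factors are determined by equivariant cohomology, and no intersection form has to be computed.

On a Kac-Moody flag variety, the $p$-Kazhdan-Lusztig polynomials turn out to be divisible by powers of $1+q+\dots+q^{p-1}$, with exponents given by nullities of submatrices of the Cartan matrix modulo $p$. For quantum groups of any symmetric Kac-Moody type, the same mechanism shows that the kernel of the Frobenius morphism is spanned by a subset of the $p$-canonical basis. This holds both in characteristic $p$ and at roots of unity of order a power of $p$. Dually, the $p$-th powers in the coordinate ring of a maximal unipotent group are spanned by characters of simple modules over quiver Hecke algebras.

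These results have two limits. They concern primes which divide numbers visible in the combinatorics, so they do not address the main open problem of the subject, the determination of the large exceptional primes. Also, we determine the kernel of Frobenius exactly, but the images of the remaining basis vectors only up to a unitriangular matrix (see Question \ref{q-full}).

\subsection{Outline}

Section \ref{sec-alg} is algebraic. We consider a graded algebra on which a vector group acts by lowering degrees, and show that equivariance of a module under an infinitesimal subgroup forces its composition multiplicities to be divisible (Proposition \ref{prop-mult}). In Section \ref{sec-geom} we construct such an action on the extension algebra of a direct image, and deduce the divisibility theorem (Theorem \ref{thm-div}).

Section \ref{sec-appl} treats Kac-Moody flag varieties (Theorem \ref{thm-KM}), the flag varieties and nilpotent cone of $GL_n$, where higher powers of $p$ appear (Theorem \ref{thm-GL}), and quantum groups (Theorems \ref{thm-frob} and \ref{thm-lattice}). The part on quantum groups depends only on Section \ref{sec-alg}.

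\subsection{Related work}

\subsubsection{Canonical bases and the quantum Frobenius morphism}
McGerty constructed Lusztig's quantum Frobenius morphism using Hall algebras, and asked whether the construction lifts to perverse sheaves \cite[Remark 5.10]{McG}. Baumann \cite{Ba} showed that this morphism is compatible with the canonical basis up to a triangular matrix, but is not fully compatible with it in types $A_5$ and $D_4$. R\"ohrich \cite{Roh} has continued this study. Our triangularity statement is of the same nature as Baumann's. The exact description of the kernel is new, and is false for the canonical basis (Example \ref{ex-kron}). For $\mathfrak{sl}_2$, Qi \cite{Qi} has categorified the quantum Frobenius morphism using $p$-differentials.

\subsubsection{Infinitesimal symmetries}
On a quiver Hecke algebra, the derivative of our action is the lowering operator of the $\mathfrak{sl}_2$-action of Elias and Qi \cite{EQ}. The same operator has been used to split link homology in characteristic $p$, by Shumakovitch, by Wang, and by Qi, Robert, Sussan and Wagner (see \cite{QRSW}). Proposition \ref{prop-mult} is a graded form of Clifford theory for infinitesimal group schemes, in the spirit of Block's theorem \cite{Bl}.

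\subsubsection{Motives of twisted flag varieties}
Theorem \ref{thm-div} resembles Karpenko's results on the $p$-adic valuations of the ranks of motivic summands of generalised Severi-Brauer varieties \cite{Kar}. Petrov and Semenov \cite{PS} study such summands by means of a Hopf algebra coaction. We do not use these results.

\subsubsection{Torsion in Schubert varieties}
Braden found $2$-torsion in types $D_4$ and $A_7$ (see the appendix of \cite{W1}). Torsion is now known to involve exponentially large primes \cite{W2}, and to occur in almost all Schubert varieties of large rank \cite{BT}. Theorem \ref{thm-KM} is of a different kind, since it constrains all parity sheaves at once. It recovers Braden's $D_4$ example from the rank of a $3\times 4$ matrix (Example \ref{ex-star}).

\section{Algebras with translations}
\label{sec-alg}

\subsection{Notation and assumptions}

Throughout, $k$ is a field of characteristic $p>0$. All algebras and modules are $\ZM$-graded. We put $\dim_v M=\sum_n(\dim M_n)v^n$ and $q=v^2$. If $M$ is finite dimensional and $L$ is simple, then $[M:L]\in\NM[v^{\pm1}]$ is the graded composition multiplicity. An algebra $B$ is \emph{connected} if $B_0=k$ and $B_n=0$ for $n<0$. In this case $B^+$ is its part of positive degree.

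Let $S=k[t_1,\dots,t_s]$ with $\deg t_i=2$ and comultiplication $\Delta t_i=t_i\otimes1+1\otimes t_i$. Thus $V=\Spec S$ is a vector group. By a \emph{subgroup} $\Gamma\subset V$ we mean a subgroup scheme defined by a homogeneous ideal. A \emph{$\Gamma$-module} is a vector space $M$ with a degree-preserving coaction $\rho:M\to M\otimes k[\Gamma]$. Since $k[\Gamma]$ is connected, every vector $m$ of lowest degree in $M$ is invariant, that is, $\rho(m)=m\otimes 1$.

We use two families of finite subgroups. If $U\subset V$ is a linear subspace with coordinates $u_i$, its Frobenius kernel $U_1$ has coordinate ring $k[u_1,\dots,u_n]/(u_1^p,\dots,u_n^p)$. If $S=k[t]$ and $\ell$ is a power of $p$, we write $V[\ell]=\Spec k[t]/(t^\ell)$.

\begin{defi}
An {\bf algebra with translations} is an algebra $A$ with a $V$-module structure $\tau:A\to A\otimes S$ which is a homomorphism of algebras. An {\bf $(A,\Gamma)$-module} is an $A$-module $M$ with a $\Gamma$-module structure such that $\rho(am)=\tau(a)\rho(m)$ for all $a\in A$ and $m\in M$.
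\end{defi}

\subsection{Stable subalgebras}

A graded subalgebra $R\subset S$ is {\bf stable} if $\Delta(R)\subset R\otimes S$. For $r\in R^+$ we then have $\Delta r\in 1\otimes r+R^+\otimes S$. Hence the ideal $SR^+$ defines a subgroup $\Gamma_R\subset V$. Let $\zg_R\subset V$ be the common kernel of the linear forms in $R$. For a finite subgroup $\Gamma$ we set
\[
h(R,\Gamma)=\dim_v\big(\text{image of $R$ in $k[\Gamma]$}\big)\in 1+q\NM[q].
\]
Note that $h(R,\Gamma)=1$ if and only if $\Gamma\subset\Gamma_R$.

\begin{lem}
\label{lem-stable}
Let $R\subset S$ be stable.
\begin{enumerate}
\item If $S=k[t]$ and $R\ne k$, then $R=k[t^\pi]$ for a power $\pi$ of $p$. Hence $\Gamma_R=V[\pi]$, and $h(R,V[\ell])=(q^\ell-1)/(q^\pi-1)$ for $\ell\ge\pi$.
\item For a linear subspace $U\subset V$ we have
\[
h(R,U_1)=(1+q+\dots+q^{p-1})^{m},\qquad m=\dim U/(U\cap\zg_R).
\]
In particular $(\zg_R)_1\subset\Gamma_R$.
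\end{enumerate}
\end{lem}

\begin{proof}
(1) If $t^n\in R$, then stability gives $\binom nj t^j\in R$ for all $j$. Let $\pi>0$ be minimal with $t^\pi\in R$. Then $\binom\pi j=0$ in $k$ for $0<j<\pi$, so $\pi$ is a power of $p$. Suppose that $t^n\in R$, and let $j$ be the remainder of $n$ modulo $\pi$. Lucas's theorem gives $\binom nj=1$ in $k$, so $t^j\in R$ and $j=0$.

(2) The image $\bar R$ of $R$ in $k[U_1]$ is preserved by all $\partial/\partial u_i$. Choose coordinates so that $u_1,\dots,u_m$ span the linear forms in $\bar R$, and let $B$ be the subalgebra they generate. It is enough to show that $\bar R=B$.

Otherwise take a homogeneous $f\in\bar R\setminus B$ of least degree. It is not linear, so it contains a monomial $u_jg$ with $j>m$ and $g\neq1$. Pick $u_i$ dividing $g$. As all exponents are less than $p$, the monomial $u_jg/u_i$ occurs in $\partial f/\partial u_i$. Thus $\partial f/\partial u_i\in\bar R\setminus B$, which contradicts the choice of $f$.
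\end{proof}

\subsection{Composition multiplicities}

Let $A$ be an algebra with translations.

\begin{defi}
A {\bf marking} of a finite dimensional simple $A$-module $L$ is an invariant idempotent $e\in A_0$ such that $\dim eL=1$.
\end{defi}

Given a marking, $eAe$ acts on $eL$ through a character $\epsilon:eAe\to k$. Put
\[
\chi=(\epsilon\otimes1)\tau:eAe\to S,\qquad R_L=\chi(eAe).
\]
The subalgebra $R_L$ is stable, because $\Delta\chi=(\chi\otimes1)\tau$.

\begin{prop}
\label{prop-mult}
Let $L$ be a marked simple module and let $\Gamma\subset V$ be a finite subgroup.
\begin{enumerate}
\item For every finite dimensional $(A,\Gamma)$-module $M$ we have
\[
[M:L]\in h(R_L,\Gamma)\,\NM[v^{\pm1}].
\]
\item The module $L$ admits an $(A,\Gamma)$-module structure if and only if $\Gamma\subset\Gamma_{R_L}$.
\end{enumerate}
\end{prop}

\begin{proof}
For a finite dimensional simple $A$-module $L'$, let $I(L')=L'\otimes k[\Gamma]$. This is an $(A,\Gamma)$-module, where $a$ acts by $\tau(a)$ and the coaction is $1\otimes\Delta$. The subspaces $L'\otimes k[\Gamma]_{\ge d}$ form a filtration by $A$-submodules. It shows that all composition factors of $I(L')$ are shifts of $L'$.

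To prove (1) we may assume that $M$ is simple as an $(A,\Gamma)$-module. Choose a surjection $\phi:M\to L'$ onto a simple $A$-module. Then
\[
(\phi\otimes1)\rho:M\to I(L')
\]
is a morphism of $(A,\Gamma)$-modules. Its composition with the counit is $\phi$, so it is non-zero, and hence injective. If $L'$ is not a shift of $L$, it follows that $[M:L]=0$. So, after a shift, we may assume that $M\subset I(L)$.

Let $l$ span $eL$. Since $e$ is invariant, we have $eI(L)=l\otimes k[\Gamma]$, and $a\in eAe$ acts on this space as multiplication by $\chi(a)$. The subspace $eM$ is a non-zero $\Gamma$-submodule, so it contains a non-zero invariant vector. The only invariants in $k[\Gamma]$ are the constants, so $m_0=l\otimes1$ lies in $M$. Now $\rho(am_0)=\tau(a)(m_0\otimes1)$, so $Am_0$ is an $(A,\Gamma)$-submodule, and $M=Am_0$. Therefore
\[
eM=eAe\,m_0=l\otimes(\text{image of $R_L$ in $k[\Gamma]$}).
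\]
All composition factors of $M$ are shifts of $L$, so $[M:L]=\dim_v eM/\dim_v eL=h(R_L,\Gamma)$. This proves (1).

If $L$ is an $(A,\Gamma)$-module, then (1) gives $h(R_L,\Gamma)=1$. Conversely, if $h(R_L,\Gamma)=1$, the computation above shows that a simple $(A,\Gamma)$-submodule of $I(L)$ is isomorphic to $L$ as an $A$-module. This proves (2).
\end{proof}

If $A$ is connected, its simple module $k$ is marked by $e=1$. We then write $R(A)$ for $R_k$ and $\Gamma(A)$ for the corresponding subgroup.

\begin{cor}
\label{cor-conn}
Let $A$ be a connected algebra with translations.
\begin{enumerate}
\item If $\Gamma$ is finite and $M$ is a finite dimensional $(A,\Gamma)$-module, then $\dim_vM\in h(R(A),\Gamma)\,\NM[v^{\pm1}]$.
\item The ideal $A^+$ is a $\Gamma(A)$-submodule of $A$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is Proposition \ref{prop-mult}(1) for $L=k$. For (2), note that $\tau(a)\in1\otimes\chi(a)+A^+\otimes S$, and that $\chi(a)\in R(A)^+$ when $a\in A^+$.
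\end{proof}

\section{The divisibility theorem}
\label{sec-geom}

\subsection{Translations from a central torus}
\label{subsec-tau}

Varieties are complex, and sheaves and cohomology have coefficients in $k$. Let $G$ be a connected linear algebraic group and $Z\subset G$ a central torus. We take $S=H^\bullet_Z(\pt)$, so that $V=X_*(Z)\otimes k$ and $\Delta$ is induced by the multiplication of $Z$. In this section \emph{$Z$ acts trivially on all $G$-varieties}. We nevertheless work in the $G$-equivariant derived category \cite{BL}.

Let $f:Y\to X$ and $f':Y'\to X$ be proper morphisms of $G$-varieties. For a group $H$ acting on this diagram, put
\[
E_H=\Hom^\bullet_H(f_*\uk_Y,f'_*\uk_{Y'}).
\]
Restriction of equivariance preserves constant sheaves and commutes with direct images. So a homomorphism $H'\to H$ compatible with the actions induces a map $E_H\to E_{H'}$. These maps are functorial in the homomorphism and respect composition of morphisms.

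Let $G\times Z^n$ act through its first factor. The K\"unneth formula gives $E_{G\times Z^n}=E_G\otimes S^{\otimes n}$. The multiplication $m:G\times Z\to G$ is a homomorphism because $Z$ is central, and it is compatible with the actions because $Z$ acts trivially. We obtain a map
\[
\tau=m^*:E_G\to E_G\otimes S.
\]

\begin{lem}
\label{lem-tau}
The map $\tau$ is a $V$-module structure. It is compatible with composition, with proper direct images, and with restriction to $G$-stable subvarieties of $X$.
\end{lem}

\begin{proof}
The two ways of factoring the multiplication $G\times Z\times Z\to G$ give $(\tau\otimes1)\tau=(1\otimes\Delta)\tau$. The counit axiom holds because $m(g,1)=g$. The compatibilities hold because restriction of equivariance is a functor which commutes with direct images, inverse images and base change.
\end{proof}

In particular, for a connected $G$-variety $Y$, the ring $H^\bullet_G(Y)=\End^\bullet_G(\uk_Y)$ is a connected algebra with translations. Write $R_Y$ and $\Gamma_Y$ for the associated stable subalgebra and subgroup. The restriction of $m$ to $1\times Z$ is the inclusion of $Z$, so
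\begin{equation}
\label{eq-RY}
R_Y=\text{image of the restriction }H^\bullet_G(Y)\to H^\bullet_Z(y)=S
\end{equation}
for any $y\in Y$.

The subgroup $\Gamma_Y$ is finite. Indeed, the weights of $Z$ on a faithful representation of $G$ generate $S$. Their elementary symmetric functions are restrictions of Chern classes, and so lie in $R_Y$. Thus $S$ is finite over $R_Y$.

\subsection{Stalks and multiplicities}

Now let $X=\bigsqcup_{\lambda}X_\lambda$ be a $G$-variety with finitely many orbits, and put $d_\lambda=\dim X_\lambda$. A complex is \emph{even} if its stalks and costalks vanish in odd degrees. We assume for each $\lambda$:
\begin{gather}
\label{as-1}
\text{the stabilisers on $X_\lambda$ are connected, and $H^{\mathrm{odd}}_G(X_\lambda)=0$;}\\
\label{as-2}
\begin{array}{c}
\text{there is an equivariant resolution $f_\lambda:Y_\lambda\to\overline{X_\lambda}$ which is}\\
\text{an isomorphism over $X_\lambda$ and such that $f_{\lambda*}\uk$ is even.}
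\end{array}
\end{gather}
By \cite[Theorem 2.12]{JMW}, every indecomposable even complex is then a shift of exactly one parity sheaf $\EC(\mu)$. Here $\EC(\mu)$ is the indecomposable summand of $f_{\mu*}\uk[d_\mu]$ with support $\overline{X_\mu}$. For $x\in X_\lambda$ we put
\[
{}^pP_{\lambda,\mu}=\sum_{i\ge0}\dim\HC^{2i-d_\mu}(\EC(\mu))_x\;q^i.
\]
We abbreviate $R_\lambda=R_{X_\lambda}$, $\Gamma_\lambda=\Gamma_{X_\lambda}$ and $\zg_\lambda=\zg_{R_\lambda}$. By \eqref{eq-RY}, these depend only on the inclusion of $Z$ in the stabiliser $G_x$.

\begin{thm}
\label{thm-div}
Assume \eqref{as-1} and \eqref{as-2}.
\begin{enumerate}
\item For all $\lambda$, $\mu$ and every subgroup $\Gamma\subset\Gamma_\lambda$ we have
\[
{}^pP_{\lambda,\mu}\in h(R_\mu,\Gamma)\,\NM[q].
\]
\item Let $f:Y\to X$ be a proper morphism of $G$-varieties, with $Y$ smooth and connected and $f_*\uk$ even. Then the graded multiplicity of $\EC(\mu)$ in $f_*\uk$ lies in $h(R_Y,\Gamma_\mu)\,\NM[v^{\pm1}]$.
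\end{enumerate}
\end{thm}

\begin{proof}
Let $\FC=f_*\uk\oplus\bigoplus_\mu f_{\mu*}\uk$, omitting the first term when proving (1). By Lemma \ref{lem-tau}, $A=\End^\bullet_G(\FC)$ is an algebra with translations, and the projections $e_Y$ and $e_\mu$ onto the displayed summands are invariant.

Choose a projection $c_\mu\in e_\mu Ae_\mu$ onto $\EC(\mu)[-d_\mu]$. It need not be invariant. The algebra $c_\mu Ac_\mu$ is graded local, and restriction to $X_\mu$ shows that its residue field is $k$. Let $L_\mu$ be the simple head of $Ac_\mu$. Then
\[
[M:L_\mu]=\dim_vc_\mu M
\]
for every finite dimensional $A$-module $M$. Moreover, for an idempotent $e\in A_0$, the polynomial $\dim_veL_\mu$ is the graded multiplicity of $\EC(\mu)[-d_\mu]$ in the image of $e$. In particular, $L_\mu$ is finite dimensional and $e_\mu$ is a marking of it.

We claim that
\begin{equation}
\label{eq-RL}
R_{L_\mu}=R_\mu .
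\end{equation}
Consider the homomorphisms
\[
e_\mu Ae_\mu=\End^\bullet_G(f_{\mu*}\uk)\longrightarrow H^\bullet_G(X_\mu)\longrightarrow k,
\]
where the first is restriction to $X_\mu$. Their composite sends $c_\mu$ to $1$, so it is the character of $e_\mu L_\mu$. The first map commutes with $\tau$ by Lemma \ref{lem-tau}. It is surjective by \cite[Corollary 2.9]{JMW}, applied to $\EC(\mu)$ and its even shifts. This proves \eqref{eq-RL}.

We now prove (1). Let $H=H^\bullet_G(X_\lambda)$ and $N=H^\bullet_G(X_\lambda,\FC|_{X_\lambda})$. By Lemma \ref{lem-tau}, $N$ is a $V$-module with commuting actions of $A$ and $H$, both compatible with $\tau$. By Corollary \ref{cor-conn}(2), $H^+N$ is a $\Gamma_\lambda$-submodule. So $M=N/H^+N$ is an $(A,\Gamma)$-module.

By \eqref{as-1}, the even complex $\FC|_{X_\lambda}$ is a direct sum of shifted constant sheaves. Hence $M$ is the total cohomology of the stalk of $\FC$ at $x$, and
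\[
[M:L_\mu]=\dim_vc_\mu M={}^pP_{\lambda,\mu}.
\]
Proposition \ref{prop-mult}(1) and \eqref{eq-RL} show that this is $h(R_\mu,\Gamma)$ times an element of $\NM[v^{\pm1}]$. The latter lies in $\NM[q]$, since $h(R_\mu,\Gamma)$ has constant term $1$.

For (2), Proposition \ref{prop-mult}(2) and \eqref{eq-RL} show that $L_\mu$ is an $(A,\Gamma_\mu)$-module. The homomorphism $f_*:H^\bullet_G(Y)\to e_YAe_Y$ commutes with $\tau$, so $e_YL_\mu$ is an $(H^\bullet_G(Y),\Gamma_\mu)$-module. Now apply Corollary \ref{cor-conn}(1).
\end{proof}

\begin{remark}
The action $\tau$ also exists in characteristic zero. There $V$ has no non-trivial finite subgroups, so the argument gives no information.
\end{remark}

\section{Applications}
\label{sec-appl}

\subsection{Kac-Moody flag varieties}
\label{subsec-KM}

Let $(a_{ij})=(\alpha_j(\alpha_i^\vee))$ be a generalised Cartan matrix of size $l$. Let $\GC$ be the associated Kac-Moody group \cite{Ku}, with maximal torus $\TC$ and Weyl group $W$. The simple coroots form part of a basis of $X_*(\TC)$.

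Fix subsets $I,J\subset\{1,\dots,l\}$ of finite type, with parabolic subgroups $\PC_I$ and $\PC_J$. Assume that $p$ is not a torsion prime for the simply connected groups of types $I$ and $J$. This is no restriction if all their components have type $A$ or $C$, or if $p>5$ \cite[\S2.6]{JMW}.

The $\PC_I$-orbits $X_w$ on $\GC/\PC_J$ are indexed by the set ${}^IW^J$ of minimal double coset representatives. For $w\in{}^IW^J$ and $K\subset I$ we set
\begin{align*}
K(w)&=\{i\in I\mid w^{-1}s_iw\in W_J\},\\
n(K)&=|K|-\operatorname{rank}_{\FM_p}(a_{ij})_{i\in K,\ 1\le j\le l}.
\end{align*}
Let ${}^pP_{x,w}$ be the stalk polynomial on $X_x$ of the parity sheaf on $\GC/\PC_J$ with support $\overline{X_w}$. Parity sheaves stay indecomposable on pulling back to the full flag variety (see \cite[\S3]{W1} and \cite[Appendix A]{ACR}). So ${}^pP_{x,w}$ is the $p$-Kazhdan-Lusztig polynomial of the longest elements of the two double cosets.

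\begin{thm}
\label{thm-KM}
For all $x,w\in{}^IW^J$ we have
\[
{}^pP_{x,w}\in(1+q+\dots+q^{p-1})^{\,n(K(x))-n(K(x)\cap K(w))}\;\NM[q].
\]
\end{thm}

\begin{proof}
We enlarge the group to create a central torus. Let $T_{\mathrm{ad}}$ be the torus whose character group is the root lattice, and let $t\mapsto\bar t$ be the natural map $\TC\to T_{\mathrm{ad}}$. The group $\PC_I\rtimes T_{\mathrm{ad}}$ acts on $\GC/\PC_J$. Its subgroup
\[
Z=\{(t,\bar t^{-1})\mid t\in\TC\}\cong\TC
\]
is central and acts trivially.

Take $X=\overline{X_w}$. The generalised Bott-Samelson resolutions of \cite[\S4.1]{JMW} are equivariant for $\PC_I\rtimes T_{\mathrm{ad}}$ and have even direct images, which gives \eqref{as-2}. Let $G$ be the quotient of $\PC_I\rtimes T_{\mathrm{ad}}$ by a normal pro-unipotent subgroup of finite codimension which acts trivially on $X$ and on the finitely many resolutions needed.

For $y\in{}^IW^J$, the stabiliser of $y\PC_J$ is connected. Its reductive quotient $H_y$ has maximal torus $\TC\times T_{\mathrm{ad}}$ and simple roots indexed by $K(y)$. The derived group of $H_y$ is simply connected, and $p$ is not a torsion prime for it. Hence \eqref{as-1} holds, and $H^2_G(X_y)=X^*(H_y)\otimes k$.

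The equivariant parity sheaf $\EC(w)$ remains indecomposable when equivariance is forgotten. Indeed, $H_G^\bullet(\pt)$ and the non-equivariant algebra $\End^\bullet(\EC(w))$ are both even, the latter by \cite[Proposition 2.6 and \S4.1]{JMW}. So the spectral sequence computing $\End_G^\bullet(\EC(w))$ degenerates, and $\End(\EC(w))$ is a quotient of the local ring $\End_G(\EC(w))$. Thus ${}^pP_{x,w}$ is the polynomial appearing in Theorem \ref{thm-div}.

A character of $H_y$ is a pair $(\xi,\beta)$, where $\xi\in X^*(\TC)$ vanishes on $\alpha_i^\vee$ for $i\in K(y)$ and $\beta$ lies in the root lattice. Its restriction to $Z$ is $\xi-\beta$. Since the simple coroots are part of a basis, \eqref{eq-RY} gives
\[
\zg_y=\Big\{\sum_{i\in K(y)}c_i\alpha_i^\vee\ \Big|\ \sum_ic_ia_{ij}=0\text{ for all }j\Big\}\subset X_*(\TC)\otimes k.
\]
So $\dim\zg_x=n(K(x))$ and $\dim(\zg_x\cap\zg_w)=n(K(x)\cap K(w))$. Now apply Theorem \ref{thm-div}(1) with $\Gamma=(\zg_x)_1$, and use Lemma \ref{lem-stable}(2).
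\end{proof}

\begin{ex}
\label{ex-star}
Let $p=2$, and consider the simply laced diagram in which a vertex $0$ is joined to $r$ further vertices. Let $I=J$ be the set of these $r$ vertices, and take $x=1$ and $w=s_0$. Then $K(x)=I$, $K(w)=\emptyset$ and $n(I)=r-1$. So $(1+q)^{r-1}$ divides ${}^2P_{x,w}$.

For $r=3$ the Kazhdan-Lusztig polynomial is $1+2q$, and we recover Braden's example in type $D_4$. For $r\ge4$ the parity sheaf is not perverse: we have $\dim X_w=r+1$, so its stalk at $x$ is non-zero in some degree at least $2(r-1)-(r+1)>0$.
\end{ex}

\subsection{General linear groups}

Here the whole of $\Gamma_\lambda$ is easy to compute. For a family $a$ of integers, not all zero, let $\pi(a)$ be the largest power of $p$ dividing all of them. We consider two situations.
\begin{enumerate}
\item[(F)] $X=GL_n/P_\beta$ and $G=P_\alpha$, for compositions $\alpha$ and $\beta$ of $n$. An orbit $\lambda$ is labelled by a matrix $a(\lambda)$ of non-negative integers with row sums $\alpha$ and column sums $\beta$.
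\item[(N)] $X$ is the nilpotent cone and $G=GL_n$. For an orbit $\lambda$, let $a(\lambda)$ list the numbers of Jordan blocks of each size.
\end{enumerate}
In both cases write $\pi(\lambda)=\pi(a(\lambda))$.

\begin{thm}
\label{thm-GL}
In situations \textup{(F)} and \textup{(N)}, if $\pi(\mu)\le\pi(\lambda)$ then
\[
{}^pP_{\lambda,\mu}\in\frac{q^{\pi(\lambda)}-1}{q^{\pi(\mu)}-1}\;\NM[q].
\]
\end{thm}

\begin{proof}
Let $Z$ be the group of scalar matrices. Even resolutions exist by \cite[\S4.1 and \S4.3]{JMW}. A stabiliser on $X_\lambda$ is connected, with reductive quotient $\prod GL_a$, where $a$ runs over the entries of $a(\lambda)$. The torus $Z$ maps to the scalars in each factor. So \eqref{as-1} holds, and $R_\lambda$ is generated by the restrictions $\binom ajt^j$ of the Chern classes. The least $j>0$ for which one of these is non-zero is $\pi(\lambda)$. Hence $R_\lambda=k[t^{\pi(\lambda)}]$ by Lemma \ref{lem-stable}(1), and Theorem \ref{thm-div}(1) applies.
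\end{proof}

For example, if $n$ is a power of $p$, then $1+q+\dots+q^{n-1}$ divides the stalk polynomial at $0$ of the parity sheaf on the whole nilpotent cone. For rational intersection cohomology this polynomial is $1$.

\subsection{Quantum groups}
\label{subsec-QG}

Fix a finite quiver without loops, with symmetric Cartan matrix $(a_{ij})_{i,j\in I}$. Let $\AC=\ZM[v^{\pm1}]$ and $[n]=(v^n-v^{-n})/(v-v^{-1})$. Let $\fb$ be Lusztig's $\AC$-form of one half of the quantised enveloping algebra \cite{Lu}. It is spanned by the monomials
\[
\theta_\ab=\theta_{i_1}^{(a_1)}\cdots\theta_{i_m}^{(a_m)}
\]
attached to \emph{divided words} $\ab=i_1^{(a_1)}\cdots i_m^{(a_m)}$ with all $a_j>0$. We put $\pi(\ab)=\pi(a_1,\dots,a_m)$, with $\pi(\ab)=\infty$ for the empty word.

\subsubsection{The $p$-canonical basis}

Let $H_\nu$ be the quiver Hecke algebra of weight $\nu$ over $k$. It has generators $1_\ib$, $y_r$ and $\psi_r$, and we use the parameters $Q_{ij}(u,u')=\pm(u-u')^{-a_{ij}}$ given by the quiver. For a divided word $\ab$, let $\psi_\ab=\psi_{w_\ab}1_\ib$. Here $\ib=i_1^{a_1}\cdots i_m^{a_m}$, and $w_\ab$ is the longest element of $\mathfrak S_\ab=\mathfrak S_{a_1}\times\dots\times\mathfrak S_{a_m}$. We recall the following facts \cite{KL1,KL2,Rou,LV,KOP}.

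\begin{enumerate}
\item[(a)] The split Grothendieck group of finitely generated projective modules over all $H_\nu$ is $\fb$. The left ideal $P_\ab=H_\nu\psi_\ab$ is projective and, suitably shifted, has class $\theta_\ab$.
\item[(b)] Simple modules are finite dimensional and absolutely simple, and each has a unique self-dual shift. The self-dual simple modules $L_b$ are indexed by the crystal $B(\infty)$. The number $\varepsilon_i(b)$ is the largest $n$ such that $1_\ib L_b\ne0$ for some word $\ib$ ending in $i^n$.
\item[(c)] Let $n=\varepsilon_i(b)$ and $b'=\tilde e_i^nb$, and let $L(i^n)$ be the simple $H_{n\alpha_i}$-module. Up to shifts, $L_b$ restricts to $L_{b'}\boxtimes L(i^n)$ on $H_{\nu-n\alpha_i}\otimes H_{n\alpha_i}$, and $L_b$ occurs exactly once as a composition factor of the induced module $L_{b'}\circ L(i^n)$.
\end{enumerate}

The classes $\pG(b)$ of the projective covers of the $L_b$ form the {\bf $p$-canonical basis} of $\fb$. The coefficient of $\pG(b)$ in $\theta_\ab$ is $\dim_v\Hom(P_\ab,L_b)$. For Dynkin quivers this is the basis given by the parity sheaves on the spaces of representations \cite{Ma1,Ma2}.

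Let $\iota=(\iota_1,\iota_2,\dots)$ be a sequence in which each vertex occurs infinitely often. The \emph{$\iota$-string} of $b$ is the sequence $n_1=\varepsilon_{\iota_1}(b)$, $n_2=\varepsilon_{\iota_2}(\tilde e_{\iota_1}^{n_1}b)$, and so on. It determines $b$. Fix one such $\iota$, and order each weight of $B(\infty)$ lexicographically by strings. Let $\ab(b)=\cdots\iota_2^{(n_2)}\iota_1^{(n_1)}$, omitting zero exponents. Repeated use of (b) and (c) gives
\begin{equation}
\label{eq-tri}
\theta_{\ab(b)}\in\pG(b)+\sum_{b'>b}\AC\;\pG(b').
\end{equation}

Put $\pi(b)=\pi(\ab(b))$. For each $\ell\geq 1$, Kashiwara \cite{Kas} constructed an injection $S_\ell:B(\infty)\to B(\infty)$ which fixes the highest element $1$ and satisfies $S_\ell\tilde f_i=\tilde f_i^\ell S_\ell$ and $\varepsilon_iS_\ell=\ell\varepsilon_i$. It multiplies strings by $\ell$. So, if $\ell$ is a power of $p$, its image is $\{b\mid\pi(b)\ge\ell\}$.

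\subsubsection{Divisibility of coefficients}

Take $S=k[t]$. The formulas
\[
\tau(1_\ib)=1_\ib\otimes1,\qquad\tau(\psi_r)=\psi_r\otimes1,\qquad\tau(y_r)=y_r\otimes1+1\otimes t
\]
respect the defining relations, because $Q_{ij}(u,u')$ depends only on $u-u'$. They make $H_\nu$ an algebra with translations. The inclusions $H_{\nu'}\otimes H_{\nu''}\to H_{\nu'+\nu''}$ are equivariant for the diagonal action. Hence the induction product of two $\Gamma$-equivariant modules is $\Gamma$-equivariant.

The usual idempotents defining the $P_\ab$ are not invariant, so we pass to a Morita equivalent algebra. Each $P_\ab$ is an $(H_\nu,V)$-module, since $\psi_\ab$ is invariant. Let $P$ be the direct sum of the $P_\ab$ of weight $\nu$, and let $A=\End_{H_\nu}(P)^{\mathrm{op}}$. As $P$ is finitely generated and projective, $V$ acts on $A$ by conjugation. The projections $e_\ab$ onto the summands $P_\ab$ are invariant. The equivalence $\Hom(P,-)$ identifies $(H_\nu,\Gamma)$-modules with $(A,\Gamma)$-modules: its inverse is multiplication by the invariant idempotent which cuts out the summand $H_\nu$ of $P$. By \eqref{eq-tri}, $e_{\ab(b)}$ is a marking of $L_b$.

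Let $\Lambda_\ab$ be the algebra of $\mathfrak S_\ab$-invariant polynomials in the $y_r$. It is a connected algebra with translations, and right multiplication on $P_\ab$ gives an equivariant homomorphism $\Lambda_\ab\to e_\ab Ae_\ab$. The map $\chi:\Lambda_\ab\to k[t]$ sets all $y_r$ equal to $t$. It sends the elementary symmetric functions to the elements $\binom{a_j}ct^c$. So, for $\ab$ non-empty, Lemma \ref{lem-stable}(1) gives
\begin{equation}
\label{eq-Lambda}
R(\Lambda_\ab)=k[t^{\pi(\ab)}].
\end{equation}

\begin{lem}
\label{lem-equiv}
Let $\ell$ be a power of $p$. Suppose that $\ell$ divides all entries of the $\iota'$-string of $b$, for some sequence $\iota'$. Then $L_b$ admits an $(H_\nu,V[\ell])$-module structure.
\end{lem}

\begin{proof}
We use induction on $\nu$, the case $\nu=0$ being trivial. Let $n=\varepsilon_i(b)$ be the first non-zero entry of the string, and let $b'=\tilde e_i^nb$. The remaining entries form a string of $b'$, so $L_{b'}$ is $V[\ell]$-equivariant by induction.

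Put $\ab=i^{(n)}$. Then $P_\ab$ is the polynomial representation of the nil Hecke algebra, and $L(i^n)$ is a shift of $P_\ab/P_\ab\Lambda_\ab^+$. Since $\ell$ divides $n$, this quotient is $V[\ell]$-equivariant by \eqref{eq-Lambda} and Corollary \ref{cor-conn}(2).

Thus $M=L_{b'}\circ L(i^n)$ is equivariant, and $[M:L_b]$ is a power of $v$ by (c). Proposition \ref{prop-mult}(1) forces $h(R_{L_b},V[\ell])=1$. So $L_b$ is equivariant by Proposition \ref{prop-mult}(2).
\end{proof}

\begin{prop}
\label{prop-coeff}
Let $\ab$ and $b$ have the same non-zero weight, with $\pi(\ab)\le\pi(b)$. Then the coefficient of $\pG(b)$ in $\theta_\ab$ lies in
\[
\frac{[\pi(b)]}{[\pi(\ab)]}\;\NM[v^{\pm1}].
\]
\end{prop}

\begin{proof}
The coefficient is $\dim_ve_\ab L_b$. By Lemma \ref{lem-equiv}, $e_\ab L_b$ is a $(\Lambda_\ab,V[\pi(b)])$-module. Now apply Corollary \ref{cor-conn}(1), together with \eqref{eq-Lambda} and Lemma \ref{lem-stable}(1).
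\end{proof}

\subsubsection{The kernel of Frobenius}

Let $\ell=p^r>1$. Let $C$ be a commutative $\AC$-algebra in which the Laurent polynomial $[\ell]/[\ell/p]$ vanishes, and put $\fb_C=C\otimes_\AC\fb$. By a \emph{Frobenius morphism} we mean a homomorphism of $C$-algebras $\Fr$, from $\fb_C$ to a specialisation of $\fb$ over $C$ at $v=\pm1$, such that
\[
\Fr(\theta_i^{(n)})=
\begin{cases}
\theta_i^{(n/\ell)}&\text{if $\ell$ divides $n$,}\\
0&\text{otherwise.}
\end{cases}
\]
There are two main examples.
\begin{itemize}
\item Take $C=\ZM[\zeta]$ and $v\mapsto\zeta\in\CM$, where $\zeta^2$ has order $\ell$. Then $\Fr$ is Lusztig's quantum Frobenius morphism, constructed in \cite[Theorem 35.1.7]{Lu} under the hypotheses of \cite[35.1.2]{Lu}.
\item Take $C=\FM_p$ and $v\mapsto1$. The graded dual $\FM_p[N]$ of $\fb_C$ is a commutative Hopf algebra, which in finite type is the coordinate ring of a maximal unipotent subgroup. Then $\Fr$ is the transpose of the $\ell$-th power map.
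\end{itemize}

\begin{thm}
\label{thm-frob}
Let $\IC\subset\fb_C$ be the two-sided ideal generated by the $\theta_i^{(n)}$ with $\ell\nmid n$.
\begin{enumerate}
\item The elements $\pG(b)$ with $b\notin S_\ell B(\infty)$ form a $C$-basis of $\IC$.
\item If $\Fr$ is a Frobenius morphism, then $\ker\Fr=\IC$, and
\[
\Fr(\pG(S_\ell b))\in\pG(b)+\sum_{b'>b}C\;\pG(b')\qquad\text{for all }b\in B(\infty).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $\IC'$ be the span of the $\pG(b)$ with $\pi(b)<\ell$. The ideal $\IC$ is spanned by the $\theta_\ab$ with $\pi(\ab)<\ell$. If $\pi(\ab)<\ell\le\pi(b)$, then $[\pi(b)]/[\pi(\ab)]$ is a multiple of $[\ell]/[\ell/p]$, and so vanishes in $C$. Proposition \ref{prop-coeff} therefore gives $\IC\subset\IC'$.

The monomials $\theta_{\ab(b)}$ with $\pi(b)<\ell$ lie in $\IC$, and hence in $\IC'$. By \eqref{eq-tri} they are unitriangular with respect to the basis of $\IC'$, so they span $\IC'$. This proves (1).

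By (1) and \eqref{eq-tri}, the monomials $\theta_{\ab(S_\ell b)}$ form a basis of $\fb_C/\IC$ which is unitriangular with respect to the $\pG(S_\ell b)$. The map $\Fr$ kills $\IC$ and sends $\theta_{\ab(S_\ell b)}$ to $\theta_{\ab(b)}$. The latter monomials form a basis of the target which is unitriangular with respect to the $\pG(b)$. Since $S_\ell$ preserves the order, (2) follows.
\end{proof}

The classes of the $L_b$ form the basis of $\FM_p[N]$ dual to the $p$-canonical basis. Taking annihilators in Theorem \ref{thm-frob} gives the following.

\begin{cor}
\label{cor-powers}
The classes of the simple modules $L_{S_\ell b}$, for $b\in B(\infty)$, form a basis of the subalgebra of $\ell$-th powers in $\FM_p[N]$.
\end{cor}

\begin{ex}
\label{ex-kron}
For the Kronecker quiver, the canonical basis in weight $2\alpha_i+2\alpha_j$ consists of
\[
\theta_i^{(2)}\theta_j^{(2)},\qquad\theta_i\theta_j^{(2)}\theta_i,\qquad\theta_i\theta_j\theta_i\theta_j-\theta_i^{(2)}\theta_j^{(2)}
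\]
and the three elements obtained by exchanging $i$ and $j$ \cite[14.5.5]{Lu}. For $\ell=2$ the kernel of $\Fr$ has rank four in this weight, but it contains only two canonical basis elements.
\end{ex}

There is also a statement which treats all powers of $p$ at once. Let $\OC$ be the localisation of $\AC$ at the maximal ideal $(p,v-1)$.

\begin{thm}
\label{thm-lattice}
The two-sided ideal $\JC$ of $\OC\otimes_\AC\fb$ generated by the Chevalley generators $\theta_i$ is diagonal in the $p$-canonical basis:
\[
\JC=\bigoplus_{b\ne1}[\pi(b)]\,\OC\;\pG(b).
\]
\end{thm}

\begin{proof}
Call the right hand side $\JC'$. The ideal $\JC$ is spanned by the monomials in which some exponent equals $1$. These lie in $\JC'$ by Proposition \ref{prop-coeff}.

Conversely, let $b\ne1$, and choose a factor $\theta_i^{(n)}$ of $\theta_{\ab(b)}$ with $\pi(n)=\pi(b)$. We have $[n]\theta_i^{(n)}=\theta_i\theta_i^{(n-1)}$. The element $[n]/[\pi(b)]$ is a unit of $\OC$, because its value at $v=1$ is prime to $p$. So $[\pi(b)]\theta_{\ab(b)}\in\JC\subset\JC'$. By \eqref{eq-tri}, these elements are unitriangular with respect to the basis $[\pi(b)]\,\pG(b)$ of $\JC'$. Hence they span $\JC'$.
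\end{proof}

Theorem \ref{thm-lattice} shows that the factor in Proposition \ref{prop-coeff} is optimal over $\OC$ when $\pi(\ab)=1$. Indeed, the coefficients of $\pG(b)$ in such monomials generate exactly the ideal $[\pi(b)]\OC$. We have not been able to decide the following.

\begin{question}
\label{q-full}
Is $\Fr(\pG(S_\ell b))=\pG(b)$ for all $b$? For $C=\FM_p$, this asks whether the basis of $\FM_p[N]$ given by the simple modules is closed under taking $p$-th powers.
\end{question}

\end{document}
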